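\documentclass[12pt]{article}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\bf \LARGE Eternal Inflation, the Multiverse\\
\vskip 0.4cm
and the Value of the Cosmological Constant}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\tableofcontents

\parskip 5.5pt

\section{Introduction}

The concept of a multiverse is useful to the extent that it makes miraculous numbers look ordinary. Its hardest test is the vacuum energy density, $\Lambda\approx 2.5\times10^{-47}$ GeV$^4\sim10^{-123}M_p^4$. This number is positive, and it is far smaller than each of the known contributions to it.

In (Linde, 2002) the multiverse is applied to this problem in two ways. In the first, eternal inflation scatters $\Lambda$ over all possible values, and observers find themselves where it is small. The simplest realization needs a potential with a slope below $10^{-122}$ in Planck units, and a quantitative prediction needs a choice among probability measures that disagree. In the second, two universes are coupled through their space-time averages (Linde, 1988). All large contributions to $\Lambda$ then cancel without any small parameter. But the answer is $\Lambda=0$, so dark energy must be supplied separately. Moreover, self-reproduction has to be excluded, since it may spoil the averages. Thus the two main ingredients of the multiverse, eternal inflation and an action for several universes, could not be used together.

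Constraints on space-time averages have since been studied extensively. Dividing the action by the volume (Tseytlin, 1991; Davidson and Rubin, 2009), or requiring it to vanish (Carroll and Remmen, 2017), again leads to $\Lambda=0$ in an ever expanding universe. Global vacuum energy sequestering requires a future collapse (Kaloper and Padilla, 2014a,b). In its local version the residual $\Lambda$ is a free parameter (Kaloper {\it et al}, 2016a). Lombriser (2018) obtained a positive value by adding terms to the action and adopting a prior for our position in time. Recent constructions include a constraint arising from an extra dimension (Khoury {\it et al}, 2026) and a two-universe model with a single vacuum state (Yu, 2026).

The closest earlier work concerns vacuum decay. Kaloper and Padilla (2014b) suggested that bubbles of negative energy might provide the collapse, and noted that the measure problem obstructs quantitative estimates. Kaloper {\it et al} (2016b) studied the effect of a single bubble on the averages.

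Here we will evaluate the averages over an eternally inflating universe with infinitely many bubbles. We use the double-universe action without any modification. The result is the following.

{\it Let the highest vacuum of the theory decay at a small rate $\Gamma$ per unit four-volume. Then the double-universe model has a solution in which this vacuum has the positive energy density
\be\label{main}
\Lambda=M_p^2\sqrt{\frac{3\,b\,\Gamma}{16\pi}}\ ,\qquad b\geq1\ .
\ee
The number $b$ is determined by the bubble solution in flat space. The resulting universe inflates eternally, and the lifetime of its vacuum is $b$ Hubble times.}

Since $\Gamma\propto e^{-B}$, the observed $\Lambda$ corresponds to a tunneling action $B\approx500$, which is obtained with couplings of ordinary size. If primordial inflation is not eternal, Eq. (\ref{main}) is the same for a whole class of cutoffs, including the proper time and scale factor cutoffs. If it is eternal, the result survives in the scale factor cutoff, under an explicit condition on $b$.

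The derivation is semiclassical. It rests on an exact sum rule for one bubble and on an expansion for many bubbles in a parameter of order $e^{-B/2}$. We state the assumptions as they arise, and discuss the limitations in Section \ref{limits}.

\section{Double universe with a metastable vacuum}\label{model}

The model of (Linde, 1988) contains two universes, X and Y, with the action
\be\label{action}
S=N\int d^4x\,d^4y\,\sqrt{g(x)}\sqrt{\bar g(y)}\;[{\cal L}(x)-{\cal L}(y)]\ ,\qquad
{\cal L}=\frac{M^2}{2}R-\frac12(\partial\phi)^2-V(\phi)\ .
\ee
Here $M^2=M_p^2/8\pi=1/8\pi G$, and the signature is $(-+++)$. There may be any number of scalar fields, with a positive kinetic term. The effective potential $V$ is the same in both universes.

As a functional of the fields in X, the action (\ref{action}) is proportional to the integral of ${\cal L}(x)-\langle{\cal L}\rangle_Y$, where the brackets denote the average over the four-volume. So each universe obeys the usual equations with a shifted potential $U=V+c$,
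\be\label{einstein}
M^2R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+Ug_{\mu\nu}\ ,\qquad
c_X=\langle{\cal L}\rangle_Y\ ,\quad c_Y=\langle{\cal L}\rangle_X\ .
\ee
As in (Linde, 2002), we take these equations as the definition of the model. Their trace is $M^2R=(\partial\phi)^2+4U$. The gradient terms therefore cancel in the Lagrangian, and ${\cal L}=2U-V=U+c$. The conditions on the two constants become
\be\label{constraint}
\langle U\rangle_X=c_Y-c_X\ ,\qquad \langle U\rangle_Y=c_X-c_Y\ .
\ee

If both universes settle into the same stable vacuum, then $\langle U\rangle$ is the energy density of that vacuum, and Eq. (\ref{constraint}) forces it to vanish. This is the original result.

Now let $V$ have several local minima, and let $\phi_f$ be the highest one. We will look for a solution in which
\be
\Lambda\equiv U(\phi_f)=3M^2H^2
\ee
is small and positive, so that $U<0$ in all other minima. We assume that $\phi_f$ remains metastable in the limit $\Lambda\to0$. It then decays through bubbles with collapsing interiors (Coleman and De Luccia, 1980; Abbott and Coleman, 1985).

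Let $\ell$ be the microscopic size of a bubble. We work in the limit $H\ell\to0$, where $\Gamma$ is independent of $H$. We treat each crunch as the end of space-time and assign no action to the singularity itself. We also assume that $\int U\sqrt g\,d^4x$ converges there. Near a singularity dominated by kinetic energy, at proper time $\tau$ before it, one has $\sqrt g\propto\tau$ and $|\phi|\lesssim\sqrt{2/3}\,M|\ln\tau|$. The integral then converges if $|U|\lesssim e^{k|\phi|/M}$ with $k<\sqrt6$.

The bubbles occupy a tiny part of the four-volume, and one might be inclined to ignore them. However, the potential inside them is enormous compared with $\Lambda$. To see which effect wins, we must first study one bubble.

\section{What does one bubble contribute?}\label{one}

A bubble has $O(3,1)$ symmetry, so its metric is conformally flat:
\be
ds^2=\Omega^2(z)\,\eta_{\mu\nu}dx^\mu dx^\nu\ ,\qquad \phi=\phi(z)\ ,\qquad z=r^2-t^2\ .
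\ee
These coordinates cover both the wall and the open universe inside the light cone $z=0$. First take $\Lambda=0$, and normalize the coordinates so that $\Omega\to1$ as $z\to+\infty$.

With $\Omega=e^\sigma$, and primes denoting $d/dz$, the Ricci tensor is
\be
R_{\mu\nu}=-8(\sigma''-\sigma'^2)\,x_\mu x_\nu-4\left[3\sigma'+z(\sigma''+2\sigma'^2)\right]\eta_{\mu\nu}\ .
\ee
We substitute this into (\ref{einstein}), use $\partial_\mu\phi=2x_\mu\phi'$, and compare the coefficients of $x_\mu x_\nu$ and $\eta_{\mu\nu}$. In terms of $w=\Omega^2$ this gives
\be\label{convex}
\left(\frac1\Omega\right)''=\frac{\phi'^2}{2M^2\,\Omega}\ ,
\ee
\be\label{total}
Uw^2=-2M^2\,(zw'+2w)'\ .
\ee
Since $\sqrt g=w^2$, Eq. (\ref{total}) shows that the quantity we need is a total derivative. Such simplifications are familiar from calculations of tunneling actions. The useful point here is that (\ref{convex}) fixes the sign of the boundary term at the crunch.

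According to (\ref{convex}), the function $1/\Omega$ is convex. It tends to 1 as $z\to+\infty$, so it is nonincreasing everywhere, and $z(1/\Omega)'\to0$ in that limit. Consequently
\be
w'\geq0\ ,\qquad zw'+2w\to2\quad\hbox{as}\quad z\to+\infty\ .
\ee
The region $z\geq0$ is the continuation of the Euclidean bounce and is regular. Hence the crunch, where $w=0$, lies at some $z_c<0$. Integrating (\ref{total}), we obtain the sum rule
\be\label{sumrule}
\int_{z_c}^\infty Uw^2\,dz=-4M^2b\ ,\qquad b=1+\frac12|z_c|\,w'(z_c)\ \geq\ 1\ .
\ee
If the interior is exactly anti-de Sitter, then $z_c=-\infty$ and $w\propto z^{-2}$ at large negative $z$. The boundary term vanishes, and $b=1$.

We did not use the thin wall approximation or assume that gravity is weak. The wall may contain a high barrier with $U>0$, but the integral is always negative.

The integral comes from the region $|z|\lesssim\ell^2$, which we will call the {\it layer} of the bubble. For $r\gg\ell$ the layer is a thin coating of the light cone, and
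\be\label{cone}
d^4x=4\pi r^2\,dr\,dt=2\pi r\,dr\,dz=\frac14\,dA\,dz\ ,
\ee
where $A=4\pi r^2$ is the area of the cone. Combining this with (\ref{sumrule}), we find:

{\it A bubble whose light cone has reached the area $A$ has contributed $-bA/8\pi G$ to the integral of $U$.}

Now restore the small $\Lambda$. De Sitter space has the same form in these coordinates, with $\Omega=(1+H^2z/4)^{-1}$. In the layer this factor equals 1 up to terms of order $H^2\ell^2$, however large $r$ may be. So the result also applies to bubbles that have grown far beyond the horizon.

\section{Many bubbles}\label{many}

Consider the de Sitter background with flat slices and $a=e^{Ht}$, starting at $t=0$. Bubbles nucleate at the points of a Poisson process of density $\Gamma$. As in (Guth and Weinberg, 1983), we let this process cover the whole background. A nucleation inside an older bubble has no effect, because its future lies inside that bubble. We label the points of each layer by the background points with the same coordinates $x^\mu$.

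Take a point $p$ at time $t$. Its past light cone meets the slice $t'$ on a sphere of physical radius $H^{-1}(1-e^{-H(t-t')})$. The probability that no bubble has nucleated inside this cone is
\be\label{surv}
P(t)=\exp\left[-\frac{4\pi\Gamma}{3H^3}\int_0^t\left(1-e^{-H(t-t')}\right)^3dt'\right]\propto e^{-\kappa Ht}\quad (Ht\gg1)\ ,
\qquad \kappa=\frac{4\pi\Gamma}{3H^4}\ .
\ee
The false vacuum inflates eternally for $\kappa<3$. Its lifetime along a comoving worldline is $1/\kappa H$.

The mean value of $U\sqrt g$ at $p$ has two leading parts. If $p$ is in the false vacuum, it contributes $a^3\Lambda$. This happens with probability $P(t)$.

Otherwise $p$ may lie in the layer of a bubble nucleated at some point $q$, with no other nucleation in its past. For a Poisson process the remaining nucleations are independent of the one at $q$, so the latter condition again has probability $P(t)$. This part of the mean is therefore
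\be
a^3P(t)\,\Gamma\int d^4q\,\sqrt{g_{\rm dS}}\;Uw^2\big|_{z=z(p,q)}\ .
\ee
The variable $z$ depends only on the de Sitter invariant distance between $p$ and $q$, so it is symmetric in the two points. We may thus center the conformal coordinates at $p$ and apply (\ref{cone}) to its past light cone. The area of this cone grows monotonically toward the past, and at $t'=0$ it reaches
\be
A(t)=\frac{4\pi}{H^2}\left(1-e^{-Ht}\right)^2 .
\ee
By the sum rule, the integral over $q$ equals $-bM^2A(t)$. Adding the two parts, and using $4\pi\Gamma M^2/H^2=\kappa\Lambda$, we obtain
\be\label{local}
\overline{U\sqrt g}=a^3P(t)\,\Lambda\left[1-b\kappa\left(1-e^{-Ht}\right)^2\right],\qquad
\overline{\sqrt g}=a^3P(t)\ .
\ee
The bar denotes the mean over nucleations. On an infinite slice it is also the spatial average, because distant regions are independent. If there are several decay channels, one should use $\Gamma=\sum\Gamma_i$ and $b\Gamma=\sum b_i\Gamma_i$.

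The bubble term in (\ref{local}) does not contain $\ell$. The layers fill a fraction of order $\kappa H^2\ell^2$ of the four-volume, while $|U|$ in them is of order $bM^2/\ell^2$. Their product is comparable to $\Lambda$.

One can check (\ref{local}) by following a comoving observer at late times. Let $T$ be the age of the bubble that hits the observer, and let $y=1-e^{-HT}$. The four-volume in (\ref{surv}) gives the distribution $3y^2dy$ on $0<y<1$. The observer crosses the layer at the rate $|dz/dt|=2y/H$, and so collects $-2M^2bH/y$, whose mean is $-3M^2bH$. Before the impact the observer has collected, on average, $\Lambda/\kappa H=3M^2H/\kappa$. The ratio is $-b\kappa$, as it should be.

Equation (\ref{local}) does not require $\kappa\ll1$, since the factor $P$ accounts for bubbles engulfing one another. What it omits is the region where two layers overlap. Let us estimate this correction.

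Let the two nucleation points be separated by an invariant distance $d$, which is typically of order $H^{-1}$. In the background $(\partial z_i)^2\sim\ell^2$, whereas $\partial z_1\cdot\partial z_2\approx-2d^2$. So $z_1$ and $z_2$ are null coordinates up to terms of order $\ell^2/d^2$, and the overlap is a collision of two plane waves:
\be
ds^2=-\frac{e^\gamma}{d^2}\,dz_1dz_2+W\,d{\bf x}_\perp^2\ ,\qquad
\frac{\partial^2W}{\partial z_1\partial z_2}=\frac{e^\gamma WU}{2M^2d^2}\ .
\ee
In this equation, as in all the others, the potential is multiplied by $d^{-2}$ and drops out at leading order. Then $W=w(z_1)+w(z_2)-1$, while $\gamma$ and $\phi$ are functions of $z_1$ and $z_2$ that do not depend on $H$. The transverse area $W$ vanishes before either wave has passed through the other. Generically the collision ends there in a singularity of Kasner type, as is well known for plane waves (Szekeres, 1972; Yurtsever, 1988).

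The overlap therefore adds to (\ref{local}) a term equal to $a^3P\,(\Gamma A/4)^2$ times an $H$-independent integral over $z_1$ and $z_2$. This integral converges under the assumption of Section \ref{model}. Relative to $a^3P\Lambda$, the correction is of order $\kappa^2H^2\ell^2$, with a coefficient set by the bubble profile. Pairs with $d\lesssim\ell$ are suppressed further, since $\Gamma\ell^4\sim\kappa H^4\ell^4$.

\section{Problem of defining the averages}\label{averages}

For $\kappa<3$ the four-volume per unit comoving volume is infinite, and the averages need a cutoff. In eternal inflation this is usually the step at which predictions become ambiguous.

A cutoff assigns to each event a weight $0\leq h\leq1$, which tends to 1 as the cutoff is removed. We will call it {\it causal} if it has two properties:

(i) the weight of an event is determined by its causal past;

(ii) a worldline keeps its weight while crossing a layer, except for a fraction of crossings that vanishes with $H\ell$.

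The proper time cutoff is causal, because a geodesic crosses a layer in a microscopic time. So is the scale factor cutoff (Linde {\it et al}, 1994; De Simone {\it et al}, 2008), which stops each geodesic when it first reaches a given amount of expansion. Indeed, a layer is locally a plane wave, in which the volume element of a family of geodesics is proportional to $w$. By Section \ref{one}, $w$ can only decrease on the way to the crunch.

The past of an event in the false vacuum contains no bubbles. By (i), its weight is a nonrandom function on the de Sitter background. By (ii), the same function applies in the layers. So $h$ can be taken outside the mean over nucleations, and (\ref{local}) gives
\be
\langle U\rangle=\Lambda\,\lim\frac{\int dt\,h\,a^3P\left[1-b\kappa(1-e^{-Ht})^2\right]}{\int dt\,h\,a^3P}\ .
\ee
Here $h$ is averaged over the slice. As the cutoff is removed the denominator diverges, while any finite interval of time contributes a bounded amount. Only the late-time value of the bracket matters. Hence, for every causal cutoff,
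\be\label{u}
\langle U\rangle=u(\Lambda)\equiv\Lambda(1-b\kappa)=\Lambda-\frac{12\pi M^4\,b\,\Gamma}{\Lambda}\ .
\ee
A finite earlier stage of inflation, radiation or matter domination does not change this limit. The matter redshifts away, and the bubbles formed at that stage supply a part of $A(t)$ that falls as $1/a$.

We can now solve (\ref{constraint}). Since $c_Y-c_X=\Lambda_Y-\Lambda_X$, it reads
\be
u(\Lambda_X)=\Lambda_Y-\Lambda_X\ ,\qquad u(\Lambda_Y)=\Lambda_X-\Lambda_Y\ .
\ee
The difference of these equations says that $u(\Lambda)+2\Lambda$ takes the same value in both universes. This function is strictly increasing for $\Lambda>0$. Therefore $\Lambda_X=\Lambda_Y$ and $u=0$, which means that
\be\label{result}
\kappa=\frac1b\ ,\qquad H^4=\frac{4\pi}{3}\,b\,\Gamma\ ,\qquad \Lambda=M^2\sqrt{12\pi b\,\Gamma}\ .
\ee
This is Eq. (\ref{main}). It is the only solution in which this vacuum inflates eternally in both universes with $H\ell\ll1$.

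Both assumptions made on the way hold for this solution. The sum rule gives $\kappa\leq1$, so inflation is indeed eternal. The expansion parameter is $H^2\ell^2\sim(b\Gamma\ell^4)^{1/2}$, which is exponentially small.

The reason why the cutoff dropped out is visible in (\ref{local}). For $b\kappa=1$ the mean of $U\sqrt g$ per unit mean volume tends to zero at {\it every} late point. It does not matter how these points are weighted.

\section{An exactly solvable example}\label{example}

Let us take the potential
\be\label{pot}
U=\Lambda-9\lambda M^4\sinh^4\frac{\phi}{\sqrt6M}\ .
\ee
For $\phi\ll M$ it reduces to $\Lambda-\lambda\phi^4/4$. At $\Lambda=0$ this is the Einstein frame form of a conformally coupled field with a negative quartic interaction. Its bounce is that of (Fubini, 1976), which remains exact in the presence of gravity; see also (de Haro {\it et al}, 2007). In our variables,
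\be
\tanh\frac{\phi}{\sqrt6M}=\frac{s}{z+\ell^2}\ ,\qquad w=1-\frac{s^2}{(z+\ell^2)^2}\ ,\qquad s^2=\frac{4\ell^2}{3\lambda M^2}<\ell^4\ .
\ee
To verify it, set $\theta=\phi/\sqrt6M$, so that $1/\Omega=\cosh\theta$. Then (\ref{convex}) is equivalent to $(\coth\theta)''=0$, which holds. Both sides of (\ref{total}) are equal to $-12M^2s^2\ell^2/(z+\ell^2)^4$.

The crunch is at $z_c=s-\ell^2$, where $w'=2/s$. The sum rule gives
\be\label{bex}
b=\frac{\ell^2}{s}=\frac{\sqrt6\,M}{\phi_0}\ ,\qquad \phi_0\equiv\frac1\ell\sqrt{\frac8\lambda}\ .
\ee
For $\phi_0\ll M$, the parameter $\phi_0$ is the field at the center of the bubble. The tunneling action is $B=8\pi^2/3\lambda$. As in the decay of the electroweak vacuum, a mass in the range $H\ll m\ll\ell^{-1}$ makes $\phi=0$ a local minimum, and the running of $\lambda$ selects the size $\ell$.

With the usual estimate $\Gamma\sim\phi_0^4e^{-B}$, Eq. (\ref{result}) becomes
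\be\label{lamex}
\Lambda\sim M^{5/2}\phi_0^{3/2}\,\exp\left(-\frac{4\pi^2}{3\lambda}\right).
\ee
The observed $\Lambda$ corresponds to $H\approx1.2\times10^{-42}$ GeV, and so to
\be\label{needed}
b\,\Gamma\approx5\times10^{-169}\ {\rm GeV}^4\ .
\ee
For $\phi_0=10^{10}$ GeV this requires $B\approx500$, or $\lambda\approx0.053$. Varying $\phi_0$ from $10^6$ to $10^{17}$ GeV changes the required coupling only from about $0.056$ to about $0.048$.

\section{Self-reproduction during inflation}\label{self}

So far the only eternally inflating phase was our own vacuum. Let us now allow eternal chaotic inflation at high density (Linde, 1986). This is the case that had to be excluded in (Linde, 2002). We will use the scale factor cutoff, with the number of e-folds $n$ as the time variable.

The fraction of comoving volume still inflating at time $n$ is at most of order $e^{-\kappa_In}$. Here $\kappa_I$ is the lowest eigenvalue of the diffusion equation for the inflaton, and self-reproduction corresponds to $\kappa_I<3$ (Aryal and Vilenkin, 1987; Linde {\it et al}, 1994). We impose the usual boundary at the Planck density, so that $U$ is bounded during inflation. Regions that fall into minima other than $\phi_f$ collapse after a bounded amount of expansion, and obey the same estimate.

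Let $F(n)$ be the fraction of comoving volume that has reheated into the vacuum $\phi_f$ by the time $n$. Inflationary fluctuations populate this vacuum, so $F(\infty)>0$. Also, $F(\infty)-F(n)=O(e^{-\kappa_In})$.

Consider such a region $j$ e-folds after reheating. Let $v(j)$ be the proper time per e-fold multiplied by the survival probability. Let $f(j)$ be the mean of ${\cal L}-c$ with the same weight; apart from ordinary matter, which redshifts away, this is the mean of $U$. The functions $e^{\kappa j}v$ and $e^{\kappa j}f$ are bounded, and Section \ref{many} gives their limits:
\be
e^{\kappa j}v(j)\to v_\infty>0\ ,\qquad e^{\kappa j}f(j)\to u(\Lambda)\,v_\infty\ .
\ee

The four-volume produced during one e-fold at time $n$ is
\be\label{conv}
e^{3n}\left[\int_0^n v(n-n')\,dF(n')+O(e^{-\kappa_In})\right].
\ee
The integral of ${\cal L}-c$ is given by the same expression with $f$ in place of $v$.

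Suppose that $\kappa<\kappa_I$. Then $K=\int_0^\infty e^{\kappa n'}dF(n')$ is finite. Multiply the bracket in (\ref{conv}) by $e^{\kappa n}$ and let $n\to\infty$. The last term disappears, and by dominated convergence the first tends to $Kv_\infty$. With $f$ in place of $v$ it tends to $Kv_\infty u(\Lambda)$. Both quantities are weighted by the growing factor $e^{(3-\kappa)n}$, so these limits determine the average, which is again (\ref{u}). Our solution has $\kappa=1/b$, and we conclude:

{\it In the scale factor cutoff, self-reproduction during inflation leaves Eq. (\ref{main}) unchanged whenever $b\,\kappa_I>1$.}

In other words, our vacuum must be the phase that decays most slowly per e-fold. In the model of Section \ref{example} the condition is $\phi_0<\sqrt6\,\kappa_IM$. It holds for $\phi_0\lesssim10^{16}$ GeV if $\kappa_I\sim10^{-2}$, and for $\phi_0\lesssim10^6$ GeV even if $\kappa_I$ is as small as $10^{-12}$.

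Here the choice of cutoff does matter. In the proper time cutoff, eternally inflating regions of high density dominate the average, and the solution (\ref{result}) is lost.

\section{The multiverse and the anthropic principle}\label{multi}

The extended action of (Linde, 2002) is a sum over all theories in all dimensions. Let us include each theory in the doubled form (\ref{action}). Different pairs do not affect each other, so we only need to extend our calculation to $D\geq4$ space-time dimensions.

Put $M^{D-2}=1/8\pi G$ and $w=\Omega^{D-2}$. On shell, ${\cal L}=2U/(D-2)+c$, which only rescales the left-hand sides of (\ref{constraint}). Equations (\ref{convex}) and (\ref{total}) become
\be
\left(\frac1\Omega\right)''=\frac{\phi'^2}{(D-2)M^{D-2}\,\Omega}\ ,\qquad
U\Omega^D=-2M^{D-2}\left[zw'+(D-2)w\right]'\ .
\ee
The same convexity argument gives
\be
\int U\Omega^D\,dz=-2(D-2)M^{D-2}\,b\ ,\qquad b=1+\frac{|z_c|\,w'(z_c)}{D-2}\geq1\ .
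\ee
The measure near the light cone is $dA\,dz/2(D-2)$, so a bubble again contributes $-bA/8\pi G$. At late times $A(t)$ tends to the area $A_H$ of the de Sitter horizon. Therefore $\langle U\rangle=\Lambda-b\Gamma A_H/8\pi G$. In terms of the entropy $S_{\rm dS}=A_H/4G$, the solution has the same form in every dimension:
\be\label{entropy}
\Lambda=\frac{b}{2\pi}\,\Gamma\,S_{\rm dS}\ .
\ee
Now $\kappa=\Gamma A_H/(D-1)H^2$ and $\Lambda=\frac12(D-1)(D-2)M^{D-2}H^2$. Hence $\kappa=(D-2)/2b<D-1$, and the solution is always eternally inflating.

This changes the task of the anthropic principle. Galaxies form only if $\Lambda$ is below about a hundred times its observed value (Weinberg, 1987). In the usual argument one must find a vacuum in a window whose width is roughly $10^{-120}$ of the natural range of $\Lambda$. That calls for an extraordinarily flat potential, an enormous number of vacua, or an equally fine selection among theories.

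In our case the same bound reads $B\gtrsim B_{\rm obs}-2\ln100\approx B_{\rm obs}-9$, where $B_{\rm obs}$ is the action that gives the observed value. For the example with $\phi_0=10^{10}$ GeV, it is satisfied by {\it every} coupling $0<\lambda\lesssim0.054$. A window of extreme narrowness is replaced by the requirement that a coupling be weak. Life needs a condition of this form in any case, since the vacuum must survive for billions of years.

\section{What remains unexplained?}\label{limits}

The model predicts the sign of $\Lambda$, and it relates the value of $\Lambda$ to a rate that can be calculated in particle physics. Dark energy should be exactly constant, and our vacuum should have the lifetime $b/H\geq17$ billion years. For the measured masses, the electroweak vacuum decays far too slowly to satisfy (\ref{needed}); see (Andreassen {\it et al}, 2018). So a new decay channel is required.

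We have not explained why $\Lambda$ is close to the present density of matter. To obtain its value within a factor of ten, one must choose $B$ within about one percent. This is a much milder coincidence than the original one, but it remains.

The independence of the measure also has limits. It covers causal cutoffs, with the qualification of Section \ref{self}. It does not cover the causal patch or light-cone time cutoffs (Bousso, 2009), which assign weights by looking into the future of an event.

The inequality $b\geq1$ belongs to the action (\ref{action}). Higher derivative terms near the crunch, or an action attached to the singularity, could change the boundary term in (\ref{sumrule}). Sections \ref{many} and \ref{averages} would still give (\ref{result}) with the new value of $b$, provided that it exceeds $1/3$ and that the crunch still ends space-time.

Finally, we have not shown that the symmetry between the two universes protects (\ref{einstein}) against all radiative corrections. The mechanism is not tied to this particular action, however. Sequestering, which is stable against matter loops, imposes $\langle R\rangle=0$ when its flux term vanishes. Since $M^2R/4=U+z\phi'^2/w$ in a bubble, that constraint leads to (\ref{result}) with
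\be
b\ \to\ b-\frac{1}{4M^2}\int z\,\phi'^2\,w\,dz\ ,
\ee
again provided that the new value exceeds $1/3$. The extra term grows logarithmically, with a positive sign, as one approaches the crunch, and must be cut off at the Planck curvature.

Eternal inflation first appeared as an obstacle to the double-universe model. Within the approximations stated here, it is what allows the model to give a nonzero answer: the cosmological constant is small because our vacuum lives for a long time, and positive because it does not live forever.

\section*{References}

\parindent 0pt

Abbott, L.~F. and Coleman, S. (1985) ``The collapse of an anti-de Sitter bubble,'' Nucl.\ Phys.\ B {\bf 259}, 170.

Andreassen, A., Frost, W. and Schwartz, M.~D. (2018) ``Scale-invariant instantons and the complete lifetime of the Standard Model,'' Phys.\ Rev.\ D {\bf 97}, 056006.

Aryal, M. and Vilenkin, A. (1987) ``The fractal dimension of the inflationary universe,'' Phys.\ Lett.\ B {\bf 199}, 351.

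Bousso, R. (2009) ``Complementarity in the multiverse,'' Phys.\ Rev.\ D {\bf 79}, 123524.

Carroll, S.~M. and Remmen, G.~N. (2017) ``A nonlocal approach to the cosmological constant problem,'' arXiv:1703.09715.

Coleman, S. and De Luccia, F. (1980) ``Gravitational effects on and of vacuum decay,'' Phys.\ Rev.\ D {\bf 21}, 3305.

Davidson, A. and Rubin, S. (2009) ``Zero cosmological constant from normalized general relativity,'' Class.\ Quant.\ Grav.\ {\bf 26}, 235006.

de Haro, S., Papadimitriou, I. and Petkou, A.~C. (2007) ``Conformally coupled scalars, instantons and vacuum instability in AdS$_4$,'' Phys.\ Rev.\ Lett.\ {\bf 98}, 231601.

De Simone, A., Guth, A.~H., Salem, M.~P. and Vilenkin, A. (2008) ``Predicting the cosmological constant with the scale-factor cutoff measure,'' Phys.\ Rev.\ D {\bf 78}, 063520.

Fubini, S. (1976) ``A new approach to conformal invariant field theories,'' Nuovo Cim.\ A {\bf 34}, 521.

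Guth, A.~H. and Weinberg, E.~J. (1983) ``Could the universe have recovered from a slow first-order phase transition?'' Nucl.\ Phys.\ B {\bf 212}, 321.

Kaloper, N. and Padilla, A. (2014a) ``Sequestering the Standard Model vacuum energy,'' Phys.\ Rev.\ Lett.\ {\bf 112}, 091304.

Kaloper, N. and Padilla, A. (2014b) ``Vacuum energy sequestering: The framework and its cosmological consequences,'' Phys.\ Rev.\ D {\bf 90}, 084023 [arXiv:1406.0711].

Kaloper, N., Padilla, A., Stefanyszyn, D. and Zahariade, G. (2016a) ``Manifestly local theory of vacuum energy sequestering,'' Phys.\ Rev.\ Lett.\ {\bf 116}, 051302.

Kaloper, N., Padilla, A. and Stefanyszyn, D. (2016b) ``Sequestering effects on and of vacuum decay,'' arXiv:1604.04000.

Khoury, J., Muntz, B. and Padilla, A. (2026) ``A lapse in the cosmological constant problem,'' arXiv:2604.08659.

Linde, A.~D. (1986) ``Eternally existing self-reproducing chaotic inflationary universe,'' Phys.\ Lett.\ B {\bf 175}, 395.

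Linde, A.~D. (1988) ``The universe multiplication and the cosmological constant problem,'' Phys.\ Lett.\ B {\bf 200}, 272.

Linde, A.~D. (2002) ``Inflation, quantum cosmology and the anthropic principle,'' arXiv:hep-th/0211048.

Linde, A.~D., Linde, D.~A. and Mezhlumian, A. (1994) ``From the Big Bang theory to the theory of a stationary universe,'' Phys.\ Rev.\ D {\bf 49}, 1783.

Lombriser, L. (2018) ``Late-time acceleration by a residual cosmological constant from sequestering vacuum energy in ultimate collapsed structures,'' arXiv:1805.05918.

Szekeres, P. (1972) ``Colliding plane gravitational waves,'' J.\ Math.\ Phys.\ {\bf 13}, 286.

Tseytlin, A.~A. (1991) ``Duality-symmetric string theory and the cosmological-constant problem,'' Phys.\ Rev.\ Lett.\ {\bf 66}, 545.

Weinberg, S. (1987) ``Anthropic bound on the cosmological constant,'' Phys.\ Rev.\ Lett.\ {\bf 59}, 2607.

Yu, S. (2026) ``Theory and cosmology of biverse volume-normalized gravity,'' arXiv:2610.35384.

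Yurtsever, U. (1988) ``Structure of the singularities produced by colliding plane waves,'' Phys.\ Rev.\ D {\bf 38}, 1706.

\end{document}
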